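\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\be}{\mathbf e}

\title[Wave maps with damping]{Geodesic diffusion waves for large solutions of the wave map equation with damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Since the work of Hsiao and Liu \cite{HL}, solutions of damped hyperbolic equations on the line have been expected to approach self-similar diffusion waves. We prove this for damped wave maps into any complete Riemannian manifold, for smooth data of finite length and arbitrary size. The diffusion waves are the geodesics joining the two far fields, parametrized by the error function. A single geodesic is selected if the target is analytic and the data have a finite moment of some positive order. Without the moment, a solution on the sphere can accumulate at every meridian. Around a nondegenerate geodesic we justify a time asymptotic expansion whose first correction has size $t^{-\lambda}$, with $\lambda$ determined by the curvature. Every $\lambda\in(0,\frac12)$ is an exact convergence rate on the two-sphere.
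\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a complete connected smooth Riemannian manifold of dimension $n$, without boundary, with distance $d$ and curvature tensor $R$. We study the 1-d wave map equation with damping
\begin{equation}\label{eq}
D_tu_t+u_t=D_xu_x,\qquad u:\R\times[1,\infty)\to N,
\end{equation}
with the initial data
\begin{equation}\label{data}
(u,u_t)(x,1)=(u_0,u_1)(x),\qquad u_0(x)\to p_\pm\quad\text{as}\quad x\to\pm\infty .
\end{equation}
Here $D$ is the covariant derivative along $u$. The initial time is taken to be $1$ so that the similarity variable is $x/\sqrt t$. For $N=\mathbb S^2$ the equation is $u_{tt}+u_t-u_{xx}=(|u_x|^2-|u_t|^2)u$, the director equation of the inertial Ericksen--Leslie model for a fluid at rest, see \cite{JLTZ}.

If the inertial term is negligible for large time, \eqref{eq} should behave like the harmonic map heat flow $\bar u_t=D_x\bar u_x$. The self-similar solutions of this flow with far fields $p_\pm$ are
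\begin{equation}\label{wave}
\bar U(\xi)=\gamma(\Phi(\xi)),\qquad \xi=\frac{x}{\sqrt t},\qquad \Phi(\xi)=\frac1{\sqrt{4\pi}}\int_{-\infty}^{\xi}e^{-y^2/4}dy,
\end{equation}
where $\gamma:[0,1]\to N$ is a geodesic from $p_-$ to $p_+$. We call them \emph{geodesic diffusion waves}.

Convergence to a diffusion wave was discovered by Hsiao and Liu \cite{HL} for the damped $p$-system. The rates were improved by Nishihara \cite{N} and by Nishihara, Wang and Yang \cite{NWY}, who reached $t^{-1}$ in $L^\infty$ after a shift of the wave; the shift itself has size $t^{-1/2}$. Huang and Wu \cite{HW} justified the next term of the expansion around the wave. For damped wave equations, Gallay and Raugel \cite{GR} obtained expansions by means of scaling variables. These results concern small data.

Without damping, 1-d wave maps are globally smooth by the work of Gu \cite{Gu} and Ginibre and Velo \cite{GV}; see Keel and Tao \cite{KT} for rough data and scattering. With damping, Jiang, Luo, Tang and Zarnescu \cite{JLTZ} justified the parabolic scaling limit to the heat flow for maps $\R^3\to\mathbb S^2$, on bounded intervals of the rescaled time. Cerrai and Xie \cite{CX} studied a stochastic version of this limit on the line. When the domain is a circle, Krieger and Xiang \cite{KX} proved stabilization below the energy of the first nonconstant harmonic map, and Coron, Krieger and Xiang \cite{CKX} proved that large solutions approach a closed geodesic along a sequence of times. For the heat flow itself, Lamm and Schneider \cite{LS} proved self-similar decay near constant maps, and expanders in higher dimensions are studied in \cite{GRu,GGM,De}. As far as we know, the large time behavior of \eqref{eq}--\eqref{data} has remained open for curved targets.

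The present paper determines this behavior with no smallness assumption. There are two difficulties. First, $p_\pm$ may be joined by many geodesics, even by a continuum. None of them can be excluded, since $\gamma(\phi)$ solves \eqref{eq} whenever $\phi_{tt}+\phi_t=\phi_{xx}$. Second, the curvature acts as a potential of size $|u_x|^2\sim t^{-1}$, which is critical for the parabolic scaling and is not small.

We assume throughout that $(u_0,u_1)$ is smooth and
\begin{equation}\label{A}
|u_0'|,\ |u_1|\in L^1(\R)\cap L^2(\R),\qquad |D_xu_0'|,\ |D_xu_1|\in L^2(\R).
\end{equation}
Some statements also use the moment condition
\begin{equation}\label{M}
\int_\R|x|^m\big(|u_0'|+|u_1|\big)dx<\infty .
\end{equation}
Let $\cG_\ell$ be the set of geodesics $\gamma:[0,1]\to N$ of length $\ell$ from $p_-$ to $p_+$. It is compact in the uniform topology. Set
\[
L(t)=\frac12\int_\R\big(|u_x+u_t|+|u_x-u_t|\big)dx,\qquad
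d_\gamma(t)=\sup_{x\in\R}d\Big(u(x,t),\gamma\big(\Phi(x/\sqrt t)\big)\Big).
\]
We call $\gamma$ a \emph{limit geodesic} if $\liminf_{t\to\infty}d_\gamma(t)=0$, and \emph{nondegenerate} if $\gamma(1)$ is not conjugate to $\gamma(0)$ along $\gamma$.

\begin{theorem}\label{T1}
Assume \eqref{A}. Then \eqref{eq}--\eqref{data} has a unique global smooth solution, and
\begin{equation}\label{decay}
\|u_x(t)\|_{L^\infty}\le Ct^{-\frac12},\qquad \|u_t(t)\|_{L^\infty}\le Ct^{-1}.
\end{equation}
The function $L(t)$ is nonincreasing. If $\ell$ is its limit, then $\cG_\ell\neq\emptyset$ and
\begin{equation}\label{attr}
\lim_{t\to\infty}\ \min_{\gamma\in\cG_\ell}d_\gamma(t)=0 .
\end{equation}
If a limit geodesic $\gamma$ is isolated in $\cG_\ell$, in particular if it is nondegenerate, then $d_\gamma(t)\to0$.
\end{theorem}

By Sard's theorem, for each $p_-$ and almost every $p_+$ the last statement applies to all solutions. For the remaining far fields, the decay of the data matters.

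\begin{theorem}\label{T2}
{\rm(i)} Let $N$ and its metric be real analytic. If \eqref{A} holds and \eqref{M} holds for some $m>0$, then $d_\gamma(t)\to0$ for one geodesic $\gamma$.

{\rm(ii)} Let $N=\mathbb S^2$ and $p_+=-p_-$. There are data satisfying \eqref{A}, with $u_1=0$, for which every meridian from $p_-$ to $p_+$ is a limit geodesic.
\end{theorem}

The next term of the expansion is governed by the operator
\begin{equation}\label{Lg}
\cL_\gamma\psi=-D_\xi^2\psi-\frac\xi2D_\xi\psi-R(\psi,\bar U_\xi)\bar U_\xi
\end{equation}
on vector fields along $\bar U$ that are square integrable with weight $e^{\xi^2/4}$. Its spectrum is discrete, and its smallest positive eigenvalue $\lambda=\lambda_\gamma$ lies in $(0,\frac12]$, see Lemma \ref{spec}.

\begin{theorem}\label{T3}
{\rm(i)} Assume \eqref{A}, and \eqref{M} for some $m>1$. Let $\gamma$ be a nondegenerate limit geodesic. Then there are $\kappa>0$ and $\psi\in\ker(\cL_\gamma-\lambda)$ such that
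\begin{equation}\label{expansion}
\sup_{x\in\R}d\Big(u(x,t),\exp_{\bar U(\xi)}\big(t^{-\lambda}\psi(\xi)\big)\Big)\le Ct^{-\lambda-\kappa}.
\end{equation}

{\rm(ii)} Let $\gamma$ be any geodesic with no point conjugate to $\gamma(0)$ in $(0,1]$. There are data satisfying \eqref{A}, and \eqref{M} for all $m>0$, such that \eqref{expansion} holds with $\psi\neq0$.
\end{theorem}

\begin{corollary}\label{C1}
{\rm(i)} If $N$ has nonpositive sectional curvature and \eqref{A} holds, then $d_\gamma(t)\to0$ for the unique geodesic $\gamma$ homotopic to $u_0$ with fixed ends. If also \eqref{M} holds with $m>1$, then $d_\gamma(t)\le Ct^{-1/2}$.

{\rm(ii)} Let $N=\mathbb S^2$. For each $\lambda\in(0,\frac12)$ there are a minimizing geodesic $\gamma$ and data with all moments finite such that $t^\lambda d_\gamma(t)$ has a finite positive limit.
\end{corollary}

Thus positive curvature can make the convergence slower than $t^{-1/2}$, and then no shift of the wave improves the rate. We do not treat rates at degenerate geodesics, nor the necessity of analyticity in Theorem \ref{T2}(i).

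Let us outline the proof. For undamped wave maps, $|u_x\pm u_t|$ are constant along characteristics \cite{Gu,GV,KT}. With damping they form a subsolution of the Goldstein--Kac system \cite{Go,Ka}, whatever the curvature. The Green function of that system gives scale invariant bounds for large data, and it shows that the rescaled speed $\sqrt t|u_x|$ tends to a Gaussian. A heat flow with Gaussian speed must run along a geodesic, and this yields Theorem \ref{T1}.

To pass to the heat flow we treat $D_tu_t$ as a source and bound it by time-weighted energy estimates, as in \cite{N,NWY,HW}. After a cut-off, the equation in similarity variables becomes a gradient flow with an exponentially small error. We apply the method of Simon \cite{Si} to it, handling the error as in Huang and Tak\'a\v c \cite{HT}. For the expansion we use a wider cut-off and a splitting of the linear operator of the type in \cite{GMM}. Oscillations driven by slowly decaying tails were found for equivariant heat flows in \cite{GNT}; our example rests on the monotonicity of $L$ and the finite speed of propagation.

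Section \ref{S2} introduces the profiles in the expansion. Section \ref{S3} contains the Green function and energy estimates and the proof of Theorem \ref{T1}. In Section \ref{S4} we derive the reduced system near a diffusion wave. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S5}.

\medskip
\noindent{\bf Notations}. The letters $c,C$ denote positive constants independent of the space and time variables. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R)$, and $\|\cdot\|_p$ for the norm of $L^p(\R)$. The curvature convention is $[D_t,D_x]=R(u_t,u_x)$. The similarity variables are
\[
\xi=x/\sqrt t,\qquad \tau=\log t,\qquad U(\xi,\tau)=u(x,t),
\]
and norms of functions of $(\xi,\tau)$ are taken in $\xi$.

\section{The profiles in the expansion}\label{S2}

Put $\rho=1/\Phi'$ and $\cA=\partial_\xi^2+\frac\xi2\partial_\xi=\rho^{-1}\partial_\xi\rho\,\partial_\xi$. Then $\cA\Phi=0$ and $\cA\Phi'=-\frac12\Phi'$. For any curve $\gamma(s)$, the map $\bar U=\gamma\circ\Phi$ satisfies
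\[
D_\xi\bar U_\xi+\tfrac\xi2\bar U_\xi=(\Phi')^2D_s\gamma',
\]
which explains \eqref{wave}.

Fix a geodesic $\gamma$ of length $\ell\ge0$. Let $\tilde\gamma$ be a unit speed geodesic with $\tilde\gamma(\ell s)=\gamma(s)$, and let $\be_1=\tilde\gamma',\be_2,\dots,\be_n$ be a parallel orthonormal frame along it. We identify this frame with the standard basis of $\R^n$. The Fermi map
\[
\Psi(y)=\exp_{\tilde\gamma(y^1)}\Big(\sum_{i\ge2}y^i\be_i\Big)
\]
is a local diffeomorphism near the segment $[0,\ell]\be_1$. Let $g(y)$ be the pulled back metric and $\Gamma(y)(\cdot,\cdot)$ its Christoffel symbols. On the axis $\R\be_1$ we have $g=I$ and $\Gamma=0$, and therefore $\partial_k\Gamma(\be_1,\be_1)=R(\be_k,\be_1)\be_1$.

Let $\cR(s)$ be the symmetric matrix of $R(\cdot,\gamma'(s))\gamma'(s)$. For $z=\ell\Phi\be_1+w$, with $w$ small and $w_\xi$ bounded, Taylor's formula gives
\begin{equation}\label{lin}
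\cT(w):=\cA w+\Gamma(z)(z_\xi,z_\xi)=-\cL w+O\big(|w|(|w|+|w_\xi|)\big),\qquad \cL=-\cA-(\Phi')^2\cR(\Phi).
\end{equation}
Here $\cL$ is \eqref{Lg} written in the frame. In these coordinates the heat flow is $w_\tau=\cT(w)$. Hence a correction $w=t^{-\lambda}\psi(\xi)$ cancels the terms of order $t^{-\lambda}$ exactly when $\cL\psi=\lambda\psi$.

We use the spaces
\[
\cH=L^2(\rho\,d\xi;\R^n),\qquad \cV=\{\phi\in\cH:\phi_\xi\in\cH\},\qquad \|\phi\|_\cV=\|\phi_\xi\|_\cH .
\]
Conjugation by $\rho^{1/2}$ turns $-\cA$ into the harmonic oscillator $-\partial_\xi^2+\frac{\xi^2}{16}+\frac14$, whose eigenvalues are $\frac12,1,\frac32,\dots$. In particular
\begin{equation}\label{poin}
\|\phi\|_\cH^2\le2\|\phi\|_\cV^2 .
\end{equation}
The substitution $s=\Phi(\xi)$ gives $\|\phi\|_\cV^2=\int_0^1|\phi_s|^2ds$ and identifies $\cV$ with $H^1_0(0,1;\R^n)$.

\begin{lemma}\label{spec}
The operator $\cL$ is self-adjoint on $\cH$, bounded below, and has compact resolvent. Moreover:

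{\rm(i)} $0$ is not an eigenvalue if and only if $\gamma$ is nondegenerate, and $\cL>0$ if $\gamma$ has no conjugate point in $(0,1]$.

{\rm(ii)} $0<\lambda_\gamma\le\frac12$, and $\lambda_\gamma=\frac12$ if the sectional curvature is nonpositive.

{\rm(iii)} On the unit sphere $\mathbb S^2$, $\lambda_\gamma$ is a decreasing function of $\ell\in(0,\pi)$ with range $(0,\frac12)$.
\end{lemma}

\begin{proof}
The operator $\cL$ is a bounded symmetric perturbation of $-\cA$. Its quadratic form on $\cV$ is
\[
\int_0^1\big(|\phi_s|^2-\cR(s)\phi\cdot\phi\big)ds,
\]
which is the index form of $\gamma$. This gives (i). Since $\cR\be_1=0$, the field $\Phi'\be_1$ is an eigenfunction with eigenvalue $\frac12$. If $\cR\le0$, then $\cL\ge\frac12$ by \eqref{poin}. This gives (ii).

On $\mathbb S^2$ the two components decouple, and the lowest eigenvalue of the normal component is
\[
\min_{\|\phi\|_\cH=1}\int_0^1(\phi_s^2-\ell^2\phi^2)ds .
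\]
It is continuous in $\ell$, and strictly decreasing because the minimum is attained. It equals $\frac12$ at $\ell=0$, and $0$ at $\ell=\pi$ by Wirtinger's inequality. This gives (iii).
\end{proof}

\section{Green function and energy estimates}\label{S3}

\subsection{Comparison with the Goldstein--Kac system}
Let $S(t)$ be the solution operator of
\begin{equation}\label{GK}
A_t-A_x=\tfrac12(B-A),\qquad B_t+B_x=\tfrac12(A-B).
\end{equation}
It preserves positivity and the mass $\int(A+B)dx$. The classical formula \cite{Go,Ka} reads
\[
S(t)\binom{A_0}{B_0}=e^{-t/2}\binom{A_0(x+t)}{B_0(x-t)}+G(\cdot,t)*\binom{A_0}{B_0},
\]
where $G(x,t)=0$ for $|x|\ge t$ and
\[
G(x,t)=\frac{e^{-t/2}}4\begin{pmatrix}\frac{t-x}{\zeta}I_1(\frac\zeta2)&I_0(\frac\zeta2)\\[2pt] I_0(\frac\zeta2)&\frac{t+x}{\zeta}I_1(\frac\zeta2)\end{pmatrix},\qquad \zeta=\sqrt{t^2-x^2},\quad |x|<t .
\]
Here $I_0,I_1$ are the modified Bessel functions.

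\begin{lemma}\label{green}
Each entry of $G$ satisfies
\begin{equation}\label{Gb}
0\le G_{ij}(x,t)\le C(1+t)^{-\frac12}e^{-\frac{x^2}{5t}},
\end{equation}
and $\sqrt t\,G_{ij}(\sqrt t\,\cdot,t)\to\frac12\Phi'$ in $L^1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We have $I_j(y)\sim e^y/\sqrt{2\pi y}$ as $y\to\infty$, and $I_1(y)=O(y)$ as $y\to0$. Hence
\[
G_{ij}\le C(1+t)(1+\zeta)^{-\frac32}e^{-(t-\zeta)/2}\le C(1+t)^{-\frac12}e^{-2(t-\zeta)/5}.
\]
The last step is clear for $\zeta\ge t/2$, and for $\zeta\le t/2$ it uses $e^{-(t-\zeta)/10}\le e^{-t/20}$. Since $t-\zeta\ge x^2/(2t)$, we get \eqref{Gb}. The same asymptotics give the limit pointwise, and dominated convergence gives it in $L^1$.
\end{proof}

For a solution of \eqref{eq}, set $a=\frac12(u_x+u_t)$, $b=\frac12(u_x-u_t)$, $\alpha=|a|$ and $\beta=|b|$. Then $L=\int(\alpha+\beta)dx$ and
\begin{equation}\label{ab}
\max\{|u_x|,|u_t|\}\le\alpha+\beta\le|u_x|+|u_t| .
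\end{equation}

\begin{lemma}\label{comp}
Assume \eqref{A}. The solution is global and smooth, has far fields $p_\pm$, and stays within distance $L(1)$ of $p_-$. For $t\ge s\ge1$,
\begin{equation}\label{dom}
(\alpha,\beta)(t)\le S(t-s)(\alpha,\beta)(s).
\end{equation}
The function $L$ is nonincreasing, and with $\ell=\lim L(t)$,
\begin{equation}\label{gauss}
\alpha+\beta\le Ct^{-\frac12},\qquad \big\|\sqrt t\,(\alpha+\beta)(\sqrt t\,\cdot,t)-\ell\Phi'\big\|_1\to0 .
\end{equation}
If also \eqref{M} holds, there is $M$ such that for all $r\ge0$,
\begin{equation}\label{tail}
|U_\xi|\le M\big(e^{-\xi^2/6}+e^{-m\tau/2}\big),\qquad \int_{|\xi|>r}|U_\xi|d\xi\le M\big(e^{-r^2/6}+e^{-m\tau/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $D_tu_x=D_xu_t$, equation \eqref{eq} gives
\[
(D_t-D_x)a=\tfrac12(b-a),\qquad (D_t+D_x)b=\tfrac12(a-b).
\]
By the Cauchy--Schwarz inequality, the locally Lipschitz pair $(\alpha,\beta)$ solves \eqref{GK} with an additional source $-(q_1,q_2)$, where $q_1,q_2\ge0$. Thus
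\begin{equation}\label{duh}
(\alpha,\beta)(t)=S(t-s)(\alpha,\beta)(s)-\int_s^tS(t-\sigma)(q_1,q_2)(\sigma)d\sigma ,
\end{equation}
which implies \eqref{dom}.

By \eqref{A}, $\alpha$ and $\beta$ are initially bounded and tend to zero as $|x|\to\infty$. By \eqref{dom} this persists, uniformly on bounded time intervals. In charts, \eqref{eq} is a semilinear 1-d wave system, and its smooth solutions are unique and continue as long as the first derivatives are bounded and $u$ stays in a compact set. As $N$ is complete, the solution is global, and its far fields do not move. Integrating \eqref{duh} shows that $L$ is nonincreasing, so $d(u,p_-)\le\|u_x\|_1\le L(1)$.

The first part of \eqref{gauss} follows from \eqref{dom} and \eqref{Gb}. For the second part, fix $s$. The last term of \eqref{duh} has mass at most $L(s)-\ell$. By Lemma \ref{green}, the rescaled sum of the components of $S(t-s)(\alpha,\beta)(s)$ tends to $L(s)\Phi'$ in $L^1$. So the upper limit of the norm in \eqref{gauss} is at most $2(L(s)-\ell)$, and we let $s\to\infty$.

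For \eqref{tail}, use \eqref{dom} with $s=1$. The transport term is $O(e^{-t/2})$ in $L^1\cap L^\infty$. In the convolution, the data on $|y|>\sqrt t$ have mass $O(t^{-m/2})$. They contribute $O(t^{-m/2})$ in $L^1$ and $O(t^{-(m+1)/2})$ in $L^\infty$. The data on $|y|\le\sqrt t$ contribute at most $Ct^{-1/2}e^{-x^2/(6t)}$, because $\frac15(x-y)^2\ge\frac16x^2-y^2$.
\end{proof}

\subsection{Energy estimates}
The next lemma is stated for a general initial time, since Theorem \ref{T3}(ii) needs constants that do not depend on it. Write $Y=u_t$.

\begin{lemma}\label{energy}
Let $u$ be a smooth solution for $t\ge T\ge1$, with values in a set where $|R|\le M_0$. Suppose that $\|\alpha+\beta\|_1+t^{1/2}\|\alpha+\beta\|_\infty\le M_0$ for $t\ge T$, and that
\[
T^{\frac34}\|Y(T)\|+T^{\frac54}\big(\|D_tY(T)\|+\|D_xY(T)\|\big)\le M_0 .
\]
Then, with $C$ depending only on $M_0$,
\begin{equation}\label{en}
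t^{\frac34}\|Y\|+t^{\frac54}\big(\|D_tY\|+\|D_xY\|\big)\le C,\qquad \int_T^t\sigma^3\|D_tY(\sigma)\|^2d\sigma\le Ct^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq} in $t$ gives
\begin{equation}\label{Y}
D_t^2Y+D_tY-D_x^2Y=R(Y,u_x)u_x .
\end{equation}
The local energy identity for \eqref{Y}, integrated over truncated backward cones, shows that $\|D_tY\|$ and $\|D_xY\|$ are locally bounded in time. The flux terms in the identities below are therefore integrable, which justifies the integrations by parts.

The energy $E_0=\frac12(\|u_x\|^2+\|Y\|^2)$ satisfies $E_0'=-\|Y\|^2$, and $E_0\le Ct^{-1/2}$ by hypothesis. Hence
\begin{equation}\label{e0}
\int_T^t\sigma\|Y\|^2d\sigma\le TE_0(T)+\int_T^tE_0\,d\sigma\le Ct^{\frac12}.
\end{equation}
Let $F=\frac12(\|D_tY\|^2+\|D_xY\|^2)$ and $H=\langle Y,D_tY\rangle+\frac12\|Y\|^2$. By \eqref{Y},
\begin{align}
F'&=-\|D_tY\|^2+\langle R(Y,u_x)u_x,D_tY\rangle+\langle R(Y,u_x)Y,D_xY\rangle,\label{F}\\
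H'&=\|D_tY\|^2-\|D_xY\|^2+\langle R(Y,u_x)u_x,Y\rangle.\notag
\end{align}
The quantity $E_1=4F+H$ is comparable to $F+\|Y\|^2$. Since $|u_x|+|Y|\le Ct^{-1/2}$,
\[
E_1'\le-2F+Ct^{-1}\|Y\|F^{\frac12}+Ct^{-1}\|Y\|^2\le-F+Ct^{-1}\|Y\|^2 .
\]
For a large constant $t_*$ depending only on $M_0$, it follows that
\[
\big((t_*+t)^2E_1\big)'+\tfrac12(t_*+t)^2F\le Ct\|Y\|^2 .
\]
Together with \eqref{e0} and $E_1(T)\le CT^{-3/2}$, this yields
\begin{equation}\label{e1}
\|Y\|\le Ct^{-\frac34},\qquad \int_T^t\sigma^2F\,d\sigma\le Ct^{\frac12}.
\end{equation}

We return to \eqref{F}. By \eqref{e1}, the first curvature term is at most $\frac12\|D_tY\|^2+Ct^{-7/2}$. Using $\|Y\|_\infty^2\le\|Y\|\|D_xY\|$, the second is at most
\[
Ct^{-\frac12}\|Y\|^{\frac32}\|D_xY\|^{\frac32}\le Ct^{-\frac{13}8}F^{\frac34}\le Ct^{-1}F+Ct^{-\frac72}.
\]
Therefore $(t^3F)'+\frac12t^3\|D_tY\|^2\le Ct^2F+Ct^{-1/2}$. Integrating and using \eqref{e1} proves \eqref{en}.
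\end{proof}

In similarity variables, \eqref{eq} becomes
\begin{equation}\label{ss}
U_\tau=D_\xi U_\xi+\tfrac\xi2U_\xi+f,\qquad f=-tD_tu_t .
\end{equation}
Since $D_xu_x=D_tY+Y$, estimate \eqref{en} gives
\begin{equation}\label{ssb}
\|D_\xi U_\xi\|\le M,\qquad \int_\tau^{\tau+1}\|f(\sigma)\|^2d\sigma\le Me^{-2\tau},
\end{equation}
with $M$ depending only on $M_0$.

\subsection{The limit set}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Lemma \ref{comp} gives the global solution and the monotonicity of $L$. Lemma \ref{energy} applies with $T=1$. Then \eqref{decay} follows from \eqref{gauss} and $\|Y\|_\infty^2\le\|Y\|\|D_xY\|$. By \eqref{ab},
\[
0\le\sqrt t(\alpha+\beta)-|U_\xi|\le\min\big\{\sqrt t(\alpha+\beta),\,Ct^{-\frac12}\big\},
\]
so \eqref{gauss} implies
\begin{equation}\label{speed}
\big\||U_\xi|-\ell\Phi'\big\|_1\to0\qquad\text{as }\tau\to\infty .
\end{equation}

Let $\tau_k\to\infty$ and $U_k(\xi,\sigma)=U(\xi,\tau_k+\sigma)$ for $|\sigma|<1$. These maps take values in a fixed compact set. By \eqref{decay}, $|U_\xi|\le C$ and $|U_\tau|=|tu_t+\frac\xi2U_\xi|\le C(1+|\xi|)$. Hence a subsequence converges locally uniformly to a map $W$. By \eqref{ssb} and interpolation, the $\xi$-derivatives also converge locally uniformly. Thus $W$ is a locally Lipschitz weak solution of \eqref{ss} with $f=0$, and it is smooth by parabolic regularity. By \eqref{speed}, $|W_\xi|=\ell\Phi'$.

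If $\ell=0$, then $W(\cdot,0)$ is constant. If $\ell>0$, write $W_\xi=|W_\xi|\mathbf t$. Differentiating the equation in $\xi$ and taking the component along $\mathbf t$, we find
\[
\partial_\sigma|W_\xi|=(\cA+\tfrac12)|W_\xi|-|W_\xi|\,|D_\xi\mathbf t|^2 .
\]
Since $(\cA+\frac12)\Phi'=0$, this forces $D_\xi\mathbf t=0$. In both cases $W(\cdot,0)=\gamma\circ\Phi$ for a geodesic $\gamma$ of length $\ell$.

By \eqref{speed}, the length of $U_k(\cdot,0)$ on $|\xi|>r$ tends to $\ell\int_{|\xi|>r}\Phi'$, which is small for large $r$. Hence $\gamma$ joins $p_-$ to $p_+$, and the convergence is uniform on $\R$. This proves \eqref{attr}.

The orbit $\tau\mapsto U(\cdot,\tau)$ is thus continuous and precompact in $C([-\infty,\infty];N)$, so its limit set is connected. If this set contains an isolated point of $\cG_\ell$, it consists of that point. Finally, a nondegenerate $\gamma$ is isolated, because $\exp_{p_-}$ is injective near $\gamma'(0)$.
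\end{proof}

\section{Reduced system near a diffusion wave}\label{S4}

Fix a geodesic $\gamma$ of length $\ell$ and a solution with far fields $\gamma(0),\gamma(1)$ that satisfies \eqref{tail} and \eqref{ssb}. In this section the constants depend only on $N,\gamma,m$ and $M$.

Let $\eta>0$ be small, and let $[\tau_0,\tau_1)$, with $\tau_1\le\infty$, be an interval on which
\begin{equation}\label{apriori}
d_\gamma(e^\tau)\le\eta .
\end{equation}
Inverting $\Psi$ near each point $\ell\Phi(\xi)\be_1$, we write
\[
U=\Psi(y),\qquad y=\ell\Phi\be_1+v .
\]
Here $v$ is smooth, $v(\pm\infty,\tau)=0$, and $\|v\|_\infty$ is comparable to $d_\gamma$. By \eqref{ss},
\begin{equation}\label{v}
v_\tau=\cA v+\Gamma(y)(y_\xi,y_\xi)+f,
\end{equation}
where $f$ is now written in coordinates.

Neither $v$ nor $f$ need belong to $\cH$, so we cut them off. Let $0\le\chi_0\le1$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For a smooth radius $r(\tau)\ge1$ with $|r'|\le r$, put
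\[
\chi=\chi_0(|\xi|-r(\tau)),\qquad w=\chi v,\qquad \omega=e^{-r^2/6}+e^{-m\tau/2}.
\]

\begin{lemma}\label{red}
On $[\tau_0,\tau_1)$ we have
\begin{equation}\label{w}
w_\tau=\cT(w)+h,\qquad |h|\le C|f|\mathbf 1_{|\xi|\le r+1}+Cr\omega\,\mathbf 1_{r\le|\xi|\le r+1},
\end{equation}
and
\begin{gather}
|v|+|v_\xi|\le C\big(e^{-\xi^2/6}+e^{-m\tau/2}\big),\label{vb}\\
\|w\|_\infty+\|w_\xi\|_\infty\le C\|v\|_\infty^{\frac13},\qquad \|v-w\|_\infty\le C\omega,\qquad \|v\|_\infty\le C\big(\|w\|^{\frac23}+\omega\big).\label{interp}
\end{gather}
\end{lemma}

\begin{proof}
We have $|v_\xi|\le C(|U_\xi|+\Phi')$ and $v(\pm\infty,\tau)=0$, so \eqref{vb} follows from \eqref{tail}. With $z=\ell\Phi\be_1+w$, equation \eqref{v} gives
\[
h=\chi f+(\chi_\tau-\cA\chi)v-2\chi_\xi v_\xi+\big[\chi\Gamma(y)(y_\xi,y_\xi)-\Gamma(z)(z_\xi,z_\xi)\big].
\]
The bracket vanishes for $|\xi|<r$. Since $\Gamma=0$ on the axis, it also vanishes for $|\xi|>r+1$, and it is $O(|v|)$ in between. Moreover $|\chi_\tau-\cA\chi|\le Cr$. This proves \eqref{w}.

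By \eqref{tail}, $U_\xi$ is bounded in $L^1\cap L^\infty$, so \eqref{ssb} gives $\|v_{\xi\xi}\|\le C$. Now \eqref{interp} follows from \eqref{vb} and the Gagliardo--Nirenberg inequalities
\[
\|v_\xi\|_\infty\le C\|v\|_\infty^{\frac13}\|v_{\xi\xi}\|^{\frac23},\qquad \|w\|_\infty\le C\|w\|^{\frac23}\|w_\xi\|_\infty^{\frac13}.\qedhere
\]
\end{proof}

\section{Convergence and decay rate}\label{S5}

\subsection{Uniqueness of the limit}
For small $w\in\cV$ and $z=\ell\Phi\be_1+w$, define
\[
\cE(w)=\frac12\int_\R g(z)(z_\xi,z_\xi)\rho\,d\xi=\frac12\int_0^1g(z)(z_s,z_s)\,ds .
\]
This is the usual energy of paths. If $w$ is smooth with compact support, then
\begin{equation}\label{dE}
\cE'(w)\phi=-\int_\R g(z)(\cT(w),\phi)\rho\,d\xi .
\end{equation}
We use the following case of \cite[Theorem 1]{FM}.

\begin{lemma}[\cite{FM}]\label{LSi}
Let $\cV\subset\cH$ be a continuous dense embedding of Hilbert spaces. Let $\cE$ be real analytic near $0\in\cV$, with $\cE'(0)=0$, and let $\cE''(0):\cV\to\cV^*$ be Fredholm of index zero. Then there is $\theta\in[\frac12,1)$ such that $|\cE(w)-\cE(0)|^\theta\le C\|\cE'(w)\|_{\cV^*}$ for all $w$ near $0$ in $\cV$.
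\end{lemma}

If $N$ is analytic, $g$ extends holomorphically to a complex neighborhood of the segment $[0,\ell]\be_1$. Since $H^1_0(0,1)\subset L^\infty$, our $\cE$ is analytic near $0$. Its Hessian is the index form, that is, the Riesz isomorphism plus a compact operator. By Lemma \ref{LSi}, \eqref{dE} and \eqref{poin},
\begin{equation}\label{loj}
\big|\cE(w)-\tfrac12\ell^2\big|^\theta\le C\|\cT(w)\|_\cH
\end{equation}
for smooth compactly supported $w$ with $\|w\|_\cV$ small.

\begin{proof}[\bf Proof of Theorem \ref{T2}]
(i) We may assume $m\le1$. Let $\gamma\in\cG_\ell$ be a limit geodesic. Apply Lemma \ref{red} with $r=\sqrt{m\tau}$ and $\tau_0\ge1/m$. Then $e^{-m\tau/2}=e^{-r^2/2}$, so $\omega\le2e^{-r^2/6}$ and
\begin{equation}\label{core}
|U_\xi|+|v|+|v_\xi|+|w_\xi|\le Ce^{-\xi^2/6}\qquad\text{for }|\xi|\le r+1 .
\end{equation}

We draw three consequences. First, since $\frac74\cdot\frac16>\frac14$, estimates \eqref{core} and \eqref{interp} give
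\begin{equation}\label{wV}
\|w\|_\cV^2\le\|w_\xi\|_\infty^{\frac14}\int\rho|w_\xi|^{\frac74}d\xi\le C\|v\|_\infty^{\frac1{12}}.
\end{equation}
So \eqref{loj} applies on $[\tau_0,\tau_1)$ once $\eta$ is fixed small enough.

Second, $2\cE(w)=\int_{|\xi|\le r}\rho|U_\xi|^2d\xi+O(e^{-r^2/12})$. By \eqref{speed} and \eqref{core}, the integral tends to $\ell^2\int\Phi'=\ell^2$. Thus
\begin{equation}\label{Elim}
\sup_{[\tau_0,\tau_1)}\big|\cE(w)-\tfrac12\ell^2\big|=o(1).
\end{equation}
Here and below, $o(1)$ tends to zero as $\tau_0\to\infty$, uniformly in $\tau_1$.

Third, \eqref{w} and \eqref{ssb} bound the integral of $\|h\|_\cH^2$ over a unit time interval by $Ce^{(r+1)^2/4}(e^{-2\tau}+r^2e^{-r^2/3})$. Hence, with $c_0=m/26$,
\begin{equation}\label{hH}
\int_\tau^{\tau_1}\|h\|_\cH^2d\sigma\le Ce^{-2c_0\tau},\qquad \int_\tau^{\tau_1}\|h\|_\cH d\sigma\le Ce^{-c_0\tau}.
\end{equation}

By \eqref{w} and \eqref{dE}, $\frac{d}{d\tau}\cE(w)\le-c\|\cT(w)\|_\cH^2+C_0\|h\|_\cH^2$. Set
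\[
\Lambda(\tau)=\cE(w)-\tfrac12\ell^2+C_0\int_\tau^{\tau_1}\|h\|_\cH^2d\sigma+e^{-2c_0\tau},\qquad J(\tau)=\|\cT(w)\|_\cH+e^{-c_0\tau}.
\]
Then $-\Lambda'\ge cJ^2$. Since $\theta\ge\frac12$, \eqref{loj} and \eqref{hH} give $|\Lambda|^\theta\le CJ$. The function $\Lambda$ vanishes at most once, and elsewhere
\[
-\frac{d}{d\tau}\big(\operatorname{sgn}(\Lambda)|\Lambda|^{1-\theta}\big)=(1-\theta)\frac{-\Lambda'}{|\Lambda|^\theta}\ge cJ .
\]
Integrating and using \eqref{Elim} and \eqref{hH}, we obtain
\begin{equation}\label{length}
\int_{\tau_0}^{\tau_1}\|w_\tau\|_\cH d\tau\le C\sup|\Lambda|^{1-\theta}+Ce^{-c_0\tau_0}=o(1).
\end{equation}

Now let $\tau_0\to\infty$ along a sequence on which $d_\gamma\to0$, and take $\tau_1$ maximal for \eqref{apriori}. By \eqref{wV} and \eqref{poin}, $\|w(\tau_0)\|_\cH\to0$. By \eqref{length} and \eqref{interp}, the supremum of $d_\gamma$ over $[\tau_0,\tau_1)$ tends to zero. By continuity, $\tau_1=\infty$ for large $\tau_0$, and $d_\gamma(t)\to0$.

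\smallskip
(ii) Let $p_-$ be the north pole. For $k\ge1$, let $p_k$ be the point of longitude $k$ at distance $\epsilon_k=2^{-k}$ from the south pole. The meridian arc $\gamma_k$ from $p_-$ to $p_k$ has length $\pi-\epsilon_k$, and every other geodesic from $p_-$ to $p_k$ has length at least $\pi+\epsilon_k$. Consecutive longitudes are not opposite, so
\begin{equation}\label{tri}
d(p_k,p_{k+1})<\epsilon_k+\epsilon_{k+1}.
\end{equation}
All arcs below are traversed over a unit $x$-interval by means of one fixed smooth nondecreasing step function. All initial velocities are zero.

We construct data $u_0^k$, equal to $p_-$ for $x\le0$ and to $p_k$ for $x\ge x_k$, whose solution $u^k$ satisfies $\lim L^k(t)=\pi-\epsilon_k$. For $k=1$, take the arc $\gamma_1$ on $[0,1]$. Then $L^1(1)=\pi-\epsilon_1$, and Theorem \ref{T1} gives the claim.

Given $u_0^k$, Theorem \ref{T1} and \eqref{tri} provide $t_k\ge k$ such that $u^k$ satisfies
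\[
d_{\gamma_k}(t_k)\le1/k,\qquad L^k(t_k)+d(p_k,p_{k+1})<\pi+\epsilon_{k+1}.
\]
Define $u_0^{k+1}$ by appending to $u_0^k$ the shortest arc from $p_k$ to $p_{k+1}$ on $[x_k+3t_k,x_{k+1}]$, where $x_{k+1}=x_k+3t_k+1$. By the finite speed of propagation, the two pieces do not interact up to time $t_k$. The functional $L$ is nonincreasing for each piece, so $L^{k+1}(t_k)<\pi+\epsilon_{k+1}$. By Theorem \ref{T1}, $\lim L^{k+1}$ is the length of a geodesic from $p_-$ to $p_{k+1}$. It must therefore be $\pi-\epsilon_{k+1}$.

Let $u_0=\lim u_0^k$. It satisfies \eqref{A}, because the $k$-th arc contributes $O(\epsilon_k)$ to each norm. At time $t_k$, its solution $u$ equals $u^k$ for $x\le x_k+t_k$. For $x\ge x_k+t_k$ we have $u^k=p_k$, while $u$ agrees with the solution whose data are $p_k$ followed by the later arcs. That solution stays within $\sum_{j\ge k}d(p_j,p_{j+1})\le3\epsilon_k$ of $p_k$. Hence $u$ satisfies $d_{\gamma_k}(t_k)\le1/k+3\epsilon_k$. The positive integers are dense modulo $2\pi$, so every meridian is a subsequential limit of the $\gamma_k$, and hence a limit geodesic of $u$.
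\end{proof}

\subsection{Decay rate}
The Gaussian weight loses too much on the source $h$ to give the exact rate. We therefore work in $\cX=L^2((1+\xi^2)d\xi;\R^n)$, which contains $\cH$. Let $\gamma$ be nondegenerate. Denote by $P$ the orthogonal projection of $\cH$ onto $\ker(\cL-\lambda)$, and by $\lambda'$ the next eigenvalue above $\lambda$.

\begin{lemma}\label{linear}
Let $w$ be a smooth solution of $w_\tau+\cL w=Q$ on $[\tau_0,\tau_1)$, whose $\xi$-support is bounded on compact time intervals. Assume that either $\cL>0$, or $\tau_1=\infty$ and both $\|w(\tau)\|_\cX$ and $\int_\tau^{\tau+1}\|Q\|_\cX d\sigma$ are bounded. Then
\begin{equation}\label{l1}
\|w(\tau)\|_\cX\le Ce^{-\lambda(\tau-\tau_0)}\|w(\tau_0)\|_\cH+C\int_{\tau_0}^\tau e^{-\lambda(\tau-\sigma)}\|Q\|_\cX d\sigma+C\int_\tau^{\tau_1}e^{-c(\sigma-\tau)}\|Q\|_\cX d\sigma .
\end{equation}
Suppose in addition that $\tau_1=\infty$ and $\int_\tau^{\tau+1}\|Q\|_\cX^2d\sigma\le q^2e^{-2\nu(\tau-\tau_0)}$, where $\lambda<\nu<\min\{\lambda',\frac23\}$. Then there is $\psi_0\in\ker(\cL-\lambda)$ such that, for $\tau\ge\tau_0+1$,
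\begin{equation}\label{l2}
\|\psi_0-Pw(\tau_0)\|_\cH\le Cq,\qquad \big\|w(\tau)-e^{-\lambda(\tau-\tau_0)}\psi_0\big\|_\infty\le C\big(\|w(\tau_0)\|_\cH+q\big)e^{-\nu(\tau-\tau_0)} .
\end{equation}
The constants depend only on $\cL$ and $\nu$.
\end{lemma}

\begin{proof}
The semigroup $e^{\tau\cA}\phi(\xi)=(e^{(e^\tau-1)\partial^2}\phi)(e^{\tau/2}\xi)$ is strongly continuous on $\cX$ and on $\cH$, and
\begin{equation}\label{smooth}
\|e^{\tau\cA}\phi\|_\infty\le C\tau^{-\frac14}\|\phi\| .
\end{equation}
Integration by parts gives
\[
(\cA\phi,\phi)_\cX=-\|\phi_\xi\|_\cX^2-\tfrac34\|\phi\|_\cX^2+\tfrac32\|\phi\|^2 .
\]
The potential in $\cL$ vanishes at infinity. Hence, for $K=K_0\mathbf 1_{|\xi|\le K_0}$ with $K_0$ large, $((\cL+K)\phi,\phi)_\cX\ge\frac23\|\phi\|_\cX^2$.

Split $w=w_1+w_2$, where
\begin{align*}
\partial_\tau w_1+(\cL+K)w_1&=Q,& w_1(\tau_0)&=0,\\
\partial_\tau w_2+\cL w_2&=Kw_1,& w_2(\tau_0)&=w(\tau_0).
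\end{align*}
Multiplication by $K$ is bounded from $\cX$ to $\cH$, so
\begin{equation}\label{w1}
\|w_1(\tau)\|_\cX+\|Kw_1(\tau)\|_\cH\le C\int_{\tau_0}^\tau e^{-\frac23(\tau-\sigma)}\|Q\|_\cX d\sigma .
\end{equation}
Thus $w_2$ evolves in $\cH$, where $\cL$ is self-adjoint. Let $P_+$ and $P_-$ project onto the positive and negative spectrum. Then
\[
\|P_+w_2(\tau)\|_\cH\le e^{-\lambda(\tau-\tau_0)}\|w(\tau_0)\|_\cH+\int_{\tau_0}^\tau e^{-\lambda(\tau-\sigma)}\|Kw_1\|_\cH d\sigma .
\]
If $P_-\ne0$, then $\tau_1=\infty$, and $P_-w_2=w-w_1-P_+w_2$ is bounded in $\cX$. It lies in a finite dimensional space on which $\cL<0$, so
\[
P_-w_2(\tau)=-\int_\tau^\infty e^{(\sigma-\tau)\cL}P_-Kw_1(\sigma)\,d\sigma .
\]
Inserting \eqref{w1} in the last two formulas and using $\lambda<\frac23$ gives \eqref{l1}.

Under the additional hypothesis, the right side of \eqref{w1} is at most $Cqe^{-\nu(\tau-\tau_0)}$. Define
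\[
\psi_0=Pw(\tau_0)+\int_{\tau_0}^\infty e^{\lambda(\sigma-\tau_0)}PKw_1(\sigma)\,d\sigma,\qquad \tilde w=w-e^{-\lambda(\tau-\tau_0)}\psi_0 .
\]
The first bound in \eqref{l2} is immediate. Each of the four terms
\[
w_1,\qquad P_-w_2,\qquad (P_+-P)w_2,\qquad Pw_2-e^{-\lambda(\tau-\tau_0)}\psi_0
\]
is bounded in $\cX$ by $C(\|w(\tau_0)\|_\cH+q)e^{-\nu(\tau-\tau_0)}$, and their sum is $\tilde w$. Finally, $\tilde w_\tau-\cA\tilde w=(\Phi')^2\cR\tilde w+Q$. Duhamel's formula on $[\tau-1,\tau]$, with \eqref{smooth} and the Cauchy--Schwarz inequality in time, gives the same bound in $L^\infty$.
\end{proof}

We apply this to the reduced system. Assume $1<m\le\frac32$, and choose
\[
r(\tau)=e^{(m-1)\tau/8},\qquad \mu=\tfrac12+\tfrac{m-1}4\in(\tfrac12,\tfrac58],\qquad \lambda<\nu<\min\{\tfrac{11}{10}\lambda,\mu,\lambda'\}.
\]

\begin{lemma}\label{nonlin}
In the setting of Section \ref{S4}, let $\eta$ be small enough, and assume that $\tau_1=\infty$ or $\cL>0$. Put $\epsilon_*=\|w(\tau_0)\|_\cH+e^{-\mu\tau_0}$. Then
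\begin{equation}\label{n1}
\|v(\tau)\|_\infty\le C\epsilon_*^{\frac23}e^{-\frac35\lambda(\tau-\tau_0)}\qquad\text{on }[\tau_0,\tau_1).
\end{equation}
If $\tau_1=\infty$, then \eqref{l2} holds with $q=C(\epsilon_*^{11/9}+e^{-\mu\tau_0})$. Here $\eta$ and $C$ depend only on $N,\gamma,m,M$ and $\nu$.
\end{lemma}

\begin{proof}
By \eqref{lin}, \eqref{w} and \eqref{interp}, we have $w_\tau+\cL w=Q$ with
\begin{equation}\label{Q}
\|Q-h\|_\cX\le C\|v\|_\infty^{\frac13}\|w\|_\cX .
\end{equation}
Since $\omega\le Ce^{-m\tau/2}$, \eqref{w} gives $\|h\|_\cX\le Cr\|f\|+Cr^2e^{-m\tau/2}$. Extend $h$ by zero beyond $\tau_1$. By \eqref{ssb},
\begin{equation}\label{hX}
\int_\tau^{\tau+1}\|h\|_\cX^2d\sigma\le Ce^{-2\mu\tau}.
\end{equation}
Also $\|w\|_\cX\le C+Cr^{3/2}e^{-m\tau/2}\le C$ by \eqref{vb}. So Lemma \ref{linear} applies.

For $k\ge1$ let
\[
\vartheta_k(\tau)=\min\{e^{\frac9{10}\lambda(\tau-\tau_0)},k\},\qquad A_k=\sup_{[\tau_0,\tau_1)}\vartheta_k\|w\|_\cX<\infty .
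\]
The weight $\vartheta_k$ is nondecreasing, and $\vartheta_k(\tau)\le e^{\frac9{10}\lambda(\tau-\sigma)}\vartheta_k(\sigma)$ for $\sigma\le\tau$. Hence \eqref{l1}, \eqref{Q} and \eqref{hX} give $A_k\le C\epsilon_*+C\eta^{1/3}A_k$. For small $\eta$ we absorb the last term, and letting $k\to\infty$ we obtain
\[
\|w(\tau)\|_\cX\le C\epsilon_*e^{-\frac9{10}\lambda(\tau-\tau_0)}.
\]
Together with \eqref{interp} and $\omega\le Ce^{-2\mu\tau/3}$, this proves \eqref{n1}. Returning to \eqref{Q}, we find
\[
\|Q-h\|_\cX\le C\epsilon_*^{\frac{11}9}e^{-\frac{11}{10}\lambda(\tau-\tau_0)}.
\]
In view of \eqref{hX}, the second part of Lemma \ref{linear} applies with the stated $q$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
(i) We may assume $m\le\frac32$. By Theorem \ref{T1}, $d_\gamma(t)\to0$, so \eqref{apriori} holds on some interval $[\tau_0,\infty)$. Set $\psi=e^{\lambda\tau_0}\psi_0$. Lemma \ref{nonlin} and the bound $\|v-w\|_\infty\le Ce^{-m\tau/2}$ give
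\[
\|v-t^{-\lambda}\psi\|_\infty\le Ct^{-\nu}\qquad\text{for large }t.
\]
The maps $v\mapsto\Psi(\ell\Phi\be_1+v)$ and $v\mapsto\exp_{\bar U}v$ agree to first order at $v=0$. Since $\psi\in\cV\subset L^\infty$ and $\nu<2\lambda$, we obtain \eqref{expansion} with $\kappa=\nu-\lambda$. In particular,
\begin{equation}\label{exact}
\lim_{t\to\infty}t^\lambda d_\gamma(t)=\|\psi\|_\infty .
\end{equation}

(ii) By Lemma \ref{spec}, $\cL>0$. Choose $\phi\in C_c^\infty(\R;\R^n)$ with $P\phi\ne0$. For small $\epsilon>0$ and $T=e^{\tau_0}\ge1$, prescribe at time $T$ the data
\[
u(x,T)=\Psi\big(\ell\Phi\be_1+\epsilon\phi\big)\big(x/\sqrt T\big),\qquad u_t(x,T)=D_xu_x(x,T).
\]
Then $D_tu_t(T)=0$. Uniformly in $\epsilon$ and $T$, we have at time $T$
\[
\alpha+\beta\le CT^{-\frac12}e^{-\frac{x^2}{5T}},\qquad \|u_t\|\le CT^{-\frac34},\qquad \|D_xu_t\|\le CT^{-\frac54}.
\]

We claim that $\alpha+\beta\le Ct^{-1/2}e^{-x^2/(5t)}$ for $t\ge T$, again uniformly. Apply \eqref{dom} from time $T$, and put $s=t-T$. The convolution term obeys this bound by \eqref{Gb} and the semigroup property of Gaussians. For the transport term, the inequality $x^2/t\le(x\pm s)^2/T+s$ gives
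\[
e^{-\frac s2}T^{-\frac12}e^{-\frac{(x\pm s)^2}{5T}}\le e^{-\frac{3s}{10}}T^{-\frac12}e^{-\frac{x^2}{5t}}\le Ct^{-\frac12}e^{-\frac{x^2}{5t}}.
\]
This proves the claim. In particular, the solutions take values in a fixed compact set. By the claim and Lemma \ref{energy}, both \eqref{tail} with $m=\frac32$ and \eqref{ssb} hold with $M$ independent of $\epsilon$ and $T$.

Given $\epsilon$, take $T$ so large that $w(\tau_0)=\epsilon\phi$ and $e^{-\mu\tau_0}\le\epsilon^2$. Then $\epsilon_*\le C\epsilon$. For small $\epsilon$, estimate \eqref{n1} strictly improves \eqref{apriori}, so the maximal $\tau_1$ is infinite. By Lemma \ref{nonlin},
\[
\|\psi_0-\epsilon P\phi\|_\cH\le C\epsilon^{\frac{11}9}.
\]
Hence $\psi_0\neq0$ for small $\epsilon$, and $t^\lambda d_\gamma(t)$ has a positive limit.

Finally, translate time so that the data are given at $t=1$. This changes $\Phi(x/\sqrt t)$ by $O(t^{-1})$ uniformly in $x$, so the limit is unchanged. The data have Gaussian decay, and (i) with \eqref{exact} shows that $\psi\ne0$.
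\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C1}]
In nonpositive curvature every geodesic is nondegenerate, and each homotopy class with fixed ends contains exactly one geodesic. The homotopy class of $u(\cdot,t)$ is constant in time and is preserved under uniform limits. So (i) follows from Theorems \ref{T1} and \ref{T3}(i) and Lemma \ref{spec}(ii). Part (ii) follows from Lemma \ref{spec}(iii), Theorem \ref{T3}(ii) and \eqref{exact}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CX} S. Cerrai and M. Xie, Parabolic scaling of a stochastic wave map with co-normal noise: limit and fluctuations, arXiv:2506.06520.

\bibitem{CKX} J.-M. Coron, J. Krieger and S. Xiang, Wave maps from circle to Riemannian manifold: global controllability is equivalent to homotopy, arXiv:2509.12779.

\bibitem{De} A. Deruelle, A relative entropy for expanders of the harmonic map flow, arXiv:1807.00140.

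\bibitem{FM} P. M. N. Feehan and M. Maridakis, {\L}ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces, J. Reine Angew. Math. 765 (2020), 35--67.

\bibitem{GR} Th. Gallay and G. Raugel, Scaling variables and asymptotic expansions in damped wave equations, J. Differential Equations 150 (1998), 42--97.

\bibitem{GGM} P. Germain, T.-E. Ghoul and H. Miura, On uniqueness for the harmonic map heat flow in supercritical dimensions, Comm. Pure Appl. Math. 70 (2017), 2247--2299.

\bibitem{GRu} P. Germain and M. Rupflin, Selfsimilar expanders of the harmonic map flow, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 743--773.

\bibitem{GV} J. Ginibre and G. Velo, The Cauchy problem for the $O(N)$, $\mathbb CP(N-1)$, and $G_{\mathbb C}(N,p)$ models, Ann. Physics 142 (1982), 393--415.

\bibitem{Go} S. Goldstein, On diffusion by discontinuous movements, and on the telegraph equation, Quart. J. Mech. Appl. Math. 4 (1951), 129--156.

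\bibitem{Gu} C. H. Gu, On the Cauchy problem for harmonic maps defined on two-dimensional Minkowski space, Comm. Pure Appl. Math. 33 (1980), 727--737.

\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, M\'em. Soc. Math. Fr. 153 (2017).

\bibitem{GNT} S. Gustafson, K. Nakanishi and T.-P. Tsai, Asymptotic stability, concentration, and oscillation in harmonic map heat-flow, Landau--Lifshitz, and Schr\"odinger maps on $\R^2$, Comm. Math. Phys. 300 (2010), 205--242.

\bibitem{HL} L. Hsiao and T.-P. Liu, Convergence to nonlinear diffusion waves for solutions of a system of hyperbolic conservation laws with damping, Comm. Math. Phys. 143 (1992), 599--605.

\bibitem{HW} F. Huang and X. Wu, The time asymptotic expansion for the compressible Euler equations with damping, arXiv preprint, 2022.

\bibitem{HT} S.-Z. Huang and P. Tak\'a\v c, Convergence in gradient-like systems which are asymptotically autonomous and analytic, Nonlinear Anal. 46 (2001), 675--698.

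\bibitem{JLTZ} N. Jiang, Y.-L. Luo, S. Tang and A. Zarnescu, A scaling limit from the wave map to the heat flow into $\mathbb S^2$, arXiv:1801.01256.

\bibitem{Ka} M. Kac, A stochastic model related to the telegrapher's equation, Rocky Mountain J. Math. 4 (1974), 497--509.

\bibitem{KT} M. Keel and T. Tao, Local and global well-posedness of wave maps on $\R^{1+1}$ for rough data, Internat. Math. Res. Notices (1998), no. 21, 1117--1156.

\bibitem{KX} J. Krieger and S. Xiang, Semi-global controllability of a geometric wave equation, arXiv:2205.00915.

\bibitem{LS} T. Lamm and G. Schneider, Diffusive stability and self-similar decay for the harmonic map heat flow, arXiv:2301.02067.

\bibitem{N} K. Nishihara, Convergence rates to nonlinear diffusion waves for solutions of system of hyperbolic conservation laws with damping, J. Differential Equations 131 (1996), 171--188.

\bibitem{NWY} K. Nishihara, W. Wang and T. Yang, $L_p$-convergence rate to nonlinear diffusion waves for $p$-system with damping, J. Differential Equations 161 (2000), 191--218.

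\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983), 525--571.

\end{thebibliography}

\end{document}
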